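\documentclass[prc,aps,floatfix,onecolumn]{revtex4-2}
\usepackage{bm}
\usepackage{amssymb,amsmath}

\def\deu{{{}^2{\rm H}}}
\def\he{{{}^4{\rm He}}}
\def\bmr{{\bm r}}
\def\bmv{{\bm v}}
\def\bmp{{\bm p}}
\def\bmk{{\bm k}}
\def\bmq{{\bm q}}
\def\bmR{{\bm R}}
\def\bmJ{{\bm J}}
\def\bmK{{\bm K}}
\def\bmS{{\bm S}}
\def\bmT{{\bm T}}
\def\hr{{\hat{\bm r}}}
\def\hq{{\hat{\bm q}}}
\newcommand{\bmsi}{{\bm \sigma}}
\newcommand{\bmSi}{{\bm \Sigma}}
\newcommand{\ttau}[2]{\vec\tau_{#1}\cdot\vec\tau_{#2}}

\begin{document}

\title{Pion-exchange pseudoscalar and tensor currents in dark matter scattering
off $\deu$ and $\he$ nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the elastic scattering of weakly interacting massive particles off
$\deu$ and $\he$ in chiral effective field theory. Existing calculations
describe the pseudoscalar and tensor interactions by one-body operators. We show
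that the isoscalar pseudoscalar density and the time-space part of the tensor
current each have a one-pion-exchange term only one order beyond the one-body
term. Chiral symmetry fixes both terms through the scalar and tensor charges of
the nucleon. They complete the isoscalar many-nucleon currents of all five
interaction types at second order, and in these two channels no other
many-nucleon operator appears at third order. We derive sum rules that relate
their matrix elements to the known scalar two-body response. For the deuteron
the sum rules give two-sided bounds. With the $\eta$-pole value of the nucleon
coupling, the pseudoscalar rate rises by 25--40\%. For $\he$ we estimate that
the new tensor term is as large as the whole amplitude calculated previously,
and that it adds about 30\% to the rate obtained from the full one-body current.
\end{abstract}

\maketitle

\section{Introduction}
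\label{sec:intro}

Astrophysical and cosmological data indicate that most of the matter in the
Universe is dark, and weakly interacting massive particles (WIMPs) are among the
best motivated candidates for this dark matter (DM). Direct searches look for
nuclei that recoil after a collision with a WIMP. Light targets such as helium
suit WIMP masses of a few GeV~\cite{Guo13}, and their wave functions can be
computed accurately.

Chiral effective field theory ($\chi$EFT)~\cite{Weinberg90} translates the
WIMP-quark couplings into one- and many-nucleon operators. Two-body currents are
known for the scalar interaction~\cite{Cirigliano12,Hoferichter15,Krebs20} and
for the isovector vector and axial interactions~\cite{Klos13,Hoferichter15}. The
scalar ones have been evaluated in light
nuclei~\cite{Korber17,Andreoli19,Vries23}. In the
pionless~\cite{Richardson22} and Galilean~\cite{Fitzpatrick13} theories, pion
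exchange is not resolved. The broadest study of $\deu$ and $\he$ is that of
Filandri and Viviani~\cite{FV}. They treated the scalar, pseudoscalar, vector,
axial and tensor interactions up to next-to-next-to-leading order (N2LO), and
found the leading contributions to be dominant. The only isoscalar two-body
operator in their calculation is the scalar one.

Other treatments of the pseudoscalar and tensor responses also use one-body
operators~\cite{Bishara17,Magid22,Liang24,Li26}. In the counting of
Ref.~\cite{Bishara17}, two-body currents for these interactions arise three
orders beyond the leading term. That leading term, however, can vanish. The pion
pole does not contribute for a target of zero isospin, and the nucleon spin
operator does not contribute for a target of zero spin.

In this paper we go beyond the one-body description of these responses. We
derive two pion-exchange currents, Eqs.~(\ref{eq:P2}) and~(\ref{eq:T2}), which
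are only one order above the surviving one-body terms and contain no new
low-energy constant (LEC). We show that they are the only many-nucleon terms of
these two operators through next-to-next-to-next-to-leading order (N3LO). We
then obtain sum rules which allow us to evaluate them from the scalar matrix
elements tabulated in Ref.~\cite{FV}.

The method is the soft-pion argument used for the nuclear axial
charge~\cite{KDR78}, and both vertices have counterparts in studies of $CP$
violation. The pseudoscalar vertex is the one generated by the QCD vacuum
angle~\cite{Crewther79}. A two-body operator with the spin and isospin structure
of our tensor current is induced by quark electric dipole moments. Its rank-two
moment in the deuteron was calculated in Refs.~\cite{Vries11,Liu12}, with a
coefficient estimated by dimensional analysis. To our knowledge, neither current
has been included in DM scattering, and the sum rules and the coherent tensor
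term found below are new.

Section~\ref{sec:eft} defines the quark currents, and Sec.~\ref{sec:int} gives
the nuclear operators. The rates and the sum rules are in Sec.~\ref{sec:rate},
the results in Sec.~\ref{sec:res}, and the conclusions in Sec.~\ref{sec:conc}.
The derivations are collected in two Appendices.

\section{Chiral framework and external currents}
\label{sec:eft}

We work in the isospin limit, with pions and nucleons as degrees of freedom.
Both targets then have zero isospin, and only isoscalar quark bilinears
contribute. In the notation of Ref.~\cite{FV}, the pseudoscalar and tensor
couplings of a Dirac WIMP $\chi$ to the doublet $q=(u,d)^T$ are
\begin{equation}
 {\cal L}_\chi=\frac{C^P_+}{\Lambda_S^2}\,\bar\chi i\gamma_5\chi\;\bar q i\gamma_5 q
 +\frac{C^T_+}{\Lambda_S^2}\,\bar\chi\sigma^{\mu\nu}\chi\;\bar q\sigma_{\mu\nu}q\,,
 \label{eq:L}
\end{equation}
where $\Lambda_S=1$ GeV. Let $\bmSi$ be the Dirac spin matrix. Since
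$\sigma^{ij}=\epsilon^{ijk}\Sigma^k$ and $\sigma^{0i}=i\gamma_5\Sigma^i$, the
bilinears that flip chirality are
\begin{equation}
 S=\bar qq\,,\qquad P=\bar qi\gamma_5q\,,\qquad
 \bmT_A=\bar q\,\bmSi\,q\,,\qquad \bmT_B=\bar q\,i\gamma_5\bmSi\,q\,.
\end{equation}
Here $\bmT_A$ and $\bmT_B$ are the space-space and time-space parts of the
tensor current. They correspond to $\bmJ_A$ and $\bmJ_B$ of Ref.~\cite{FV}.

To display the dependence on the pion field, we write
$q=\exp(-i\gamma_5\vec\tau\cdot\vec\pi/2f_\pi)\,\psi$, so that $\psi$ transforms
under the chiral group as the nucleon field $N$ does~\cite{CCWZ}. The isoscalar
vector and axial currents keep their form. For a Dirac matrix $\Gamma$ that
commutes with $\gamma_5$ we have instead
\begin{align}
 \bar q\,\Gamma q&=\bar\psi\,\Gamma\psi
   -\frac{\pi^a}{f_\pi}\,\bar\psi\,i\gamma_5\Gamma\tau^a\psi+O(\pi^2)\,,
   \label{eq:rot}\\
 \bar q\,\Gamma\tau^a q&=\bar\psi\,\Gamma\tau^a\psi
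   -\frac{\pi^a}{f_\pi}\,\bar\psi\,i\gamma_5\Gamma\psi+O(\pi^2)\,.
   \label{eq:rotv}
\end{align}
Thus the emission of a soft pion turns $P$ into the isovector partner of $S$,
and $\bmT_B$ into the isovector partner of $\bmT_A$. Both $P$ and $\bmT_B$
vanish for a nucleon at rest, but their partners do not. This is why pion
exchange enters early in these two channels.

The tensor Lagrangian of Ref.~\cite{FV} lacks the term linear in $\vec\pi$,
because it is built from a Hermitian source without the chiral projectors of
Ref.~\cite{Cata07}. These projectors are needed because
$\gamma_5\sigma^{\mu\nu}$ is not independent of $\sigma^{\mu\nu}$.
Equation~(\ref{eq:rot}) takes them into account.

\section{WIMP-nucleon interactions}
\label{sec:int}

We say that a nuclear operator has order $n$ if it scales as $Q^n$ relative to a
one-body operator without derivatives. Here $Q$ is a nucleon momentum or the
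pion mass $m_\pi$, and the nucleon mass $M$ counts as a hard scale. Order $n$
corresponds to a nuclear current of order $Q^{n-3}$ in Ref.~\cite{FV}. We call
$n=2$ N2LO and $n=3$ N3LO. This Section states the results, which are derived in
Appendix~\ref{app:cur}.

Let $\bmq$ be the momentum given to the nucleus, and $\bmK$ the mean of the
initial and final nucleon momenta. The one-body operators have $n=1$,
\begin{equation}
 P^{(1)}=-g_P^s\,\frac{i\bmsi\cdot\bmq}{2M}\,,\qquad
 \bmT_B^{(1)}=-(g_T^s+\kappa_T^s)\,\frac{i\bmq}{2M}
              -g_T^s\,\frac{\bmK\times\bmsi}{M}\,,
 \label{eq:one}
\end{equation}
with corrections at $n=3$. The superscripts $s$ and $v$ denote the $u+d$ and
$u-d$ couplings of the proton. The anomalous tensor moment $\kappa_T^s$ is
absent in Ref.~\cite{FV}, but is known to enter at this
order~\cite{Bishara17,Liang24}.

The two-body operators have $n=2$,
\begin{align}
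 P^{(2)}&=\frac{g_A\,g_S^v}{2f_\pi^2}\;\ttau12\;
    \frac{i\bmsi_2\cdot\bmk_2}{k_2^2+m_\pi^2}+(1\leftrightarrow2)\,,
    \label{eq:P2}\\
 \bmT_B^{(2)}&=\frac{g_A\,g_T^v}{2f_\pi^2}\;\ttau12\;\bmsi_1\,
    \frac{i\bmsi_2\cdot\bmk_2}{k_2^2+m_\pi^2}+(1\leftrightarrow2)\,,
    \label{eq:T2}
\end{align}
where $\bmk_i=\bmp_i'-\bmp_i$ and $\bmk_1+\bmk_2=\bmq$. These isoscalar currents
are fixed by the \emph{isovector} scalar and tensor charges, $g_S^v$ and
$g_T^v$.

In Weinberg's counting the list of operators is complete in the following sense
(see Table~\ref{tab:orders}).
\begin{enumerate}
\item For the five isoscalar interactions, the only many-nucleon operators with
$n\le2$ are the known scalar current and Eqs.~(\ref{eq:P2}) and~(\ref{eq:T2}).
\item For $P$ and $\bmT_B$ there is no many-nucleon operator with $n=3$. Contact
terms, two-pion exchange and three-nucleon currents all have $n\ge4$.
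\end{enumerate}

\begin{table}[h]
\caption{\label{tab:orders} Order $n$ of the isoscalar operators. The vector and
axial currents are $(V^0,{\bm V})$ and $(A^0,{\bm A})$.}
\begin{tabular}{l|cccc}
\hline\hline
 & $\quad S\quad$ & $\quad V^0,\ {\bm A},\ \bmT_A\quad$
 & $\quad{\bm V},\ A^0\quad$ & $\quad P,\ \bmT_B\quad$\\
\hline
One-body term             & 0      & 0      & 1      & 1\\
First many-nucleon term   & 1      & $\ge3$ & $\ge3$ & 2\\
Next many-nucleon term    & $\ge3$ &        &        & $\ge4$\\
\hline
\end{tabular}
\end{table}

For targets of nonzero isospin one also needs the isovector current
$\bar q\,i\gamma_5\bmSi\tau^aq$. Its two-body part at $n=2$ is Eq.~(\ref{eq:T2})
with $g_T^v\,\ttau12$ replaced by $g_T^s\,\tau_2^a$.

The result also affects the $CP$-odd operator
$\bar\chi i\sigma^{\mu\nu}\gamma_5\chi\,\bar q\sigma_{\mu\nu}q$, in which
$\bmT_B$ couples to the WIMP spin at leading order. For this operator two-body
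currents appear at relative order $Q$, two orders earlier than stated in
Ref.~\cite{Bishara17}.

\section{The interaction rate}
\label{sec:rate}

Consider $N_A$ nuclei of mass $M_A$, exposed to WIMPs of mass $M_\chi$, number
density $N_\chi$ and velocity distribution $f(\bmv)$. The golden rule gives the
rate per unit recoil energy $E_A'=q^2/2M_A$ and solid angle,
\begin{equation}
 \frac{d^2R}{dE_A'\,d\hq}=\frac{N_\chi N_AM_A}{4\pi^2}\int d^3v\,f(\bmv)\,
 \overline{|T_{fi}|^2}\;\delta\Big(\bmv\cdot\hq-\frac{q}{2\mu}\Big)\,,
 \label{eq:rate}
\end{equation}
where $\mu$ is the reduced mass and the bar denotes the spin average. We define
a pseudoscalar form factor of the deuteron, whose spin operator is $\bmJ$, and a
tensor form factor of either nucleus,
\begin{equation}
 \langle P(\bmq)\rangle=-\frac{i\bmJ\cdot\bmq}{M}\,G_P(q)\,,\qquad
 \langle\bmT_B(\bmq)\rangle=-\frac{i\bmq}{2M}\,F_T(q)\,.
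 \label{eq:def}
\end{equation}
In the second definition the matrix element is averaged over the nuclear spin.
For $\he$, parity forbids matrix elements of $P$ and $\bmT_A$, so $F_T$ is the
entire tensor response.

The WIMP bilinears have the form of Eq.~(\ref{eq:one}), with unit charges, no
anomalous moment, $M\to M_\chi$ and $\bmq\to-\bmq$. Including a factor 2 from
the sum over $\mu\nu$, we find
\begin{align}
 \overline{|T_{fi}|^2}&=\frac{(C^P_+)^2}{\Lambda_S^4}\,
    \frac{q^4\,G_P^2(q)}{6M_\chi^2M^2}&&(\deu)\,,\label{eq:TP}\\
 \overline{|T_{fi}|^2}&=\frac{(C^T_+)^2}{\Lambda_S^4}\,\frac{q^2F_T^2(q)}{M^2}
    \Big(|\bmv\times\hq|^2+\frac{q^2}{4M_\chi^2}\Big)&&(\he)\,.\label{eq:TT}
\end{align}
For the $CP$-odd tensor operator, the last bracket is replaced by 1.

A tensor coupling also gives the WIMP a dipole moment~\cite{Liang24}. The
resulting photon exchange adds to $C^T_+F_T$ a pole term proportional to
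$(2C^T_u-C^T_d)/q^2$, where $C^T_{u,d}$ are the couplings to the two flavors.
This known term can dominate at small $q$ and must be added in an analysis of
data. All rates below refer to the contact interaction alone, as in
Ref.~\cite{FV}.

We introduce
\begin{equation}
 Y(r)=\frac{e^{-x}}{r}\,,\qquad Y_1(r)=(1+x)\frac{e^{-x}}{r}\,,\qquad
 x=m_\pi r\,,\qquad b(z)=\frac{3j_1(z)}{z}\,,
\end{equation}
and the constants
\begin{equation}
 \lambda_T=\frac{Mg_Ag_T^v}{12\pi f_\pi^2}=0.731\ {\rm fm}\,,\qquad
 \lambda_P=\frac{Mg_Ag_S^v}{12\pi f_\pi^2}=0.746\ {\rm fm}\,,\qquad
 \lambda_S=\frac{g_A^2m_\pi^2}{32\pi f_\pi^2}=0.0358\,.
\end{equation}
Let $\bmr_i$ and ${\bm\ell}_i$ be the position and orbital angular momentum of
nucleon $i$ relative to the center of mass, and $\bmr_{ij}=\bmr_i-\bmr_j$. Let
$u$ and $w$ be the reduced $S$- and $D$-wave functions of the deuteron. Through
N2LO the form factors are (Appendix~\ref{app:me})
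\begin{align}
 F_T(q)={}&(g_T^s+\kappa_T^s)\Big\langle\sum_i j_0(qr_i)\Big\rangle
   +\frac23\,g_T^s\Big\langle\sum_i\bmsi_i\cdot{\bm\ell}_i\,b(qr_i)\Big\rangle
   \nonumber\\
  &-\lambda_T\Big\langle\sum_{i\ne j}\ttau ij\;\bmsi_i\cdot\bmr_i\;
    \bmsi_j\cdot\hr_{ij}\,\frac{Y_1(r_{ij})}{r_{ij}}\,b(qr_i)\Big\rangle\,,
    \label{eq:FT}\\
 G_P(q)={}&g_P^s\int_0^\infty\!dr\Big[\Big(u^2-\frac{w^2}{2}\Big)
    j_0\Big(\frac{qr}{2}\Big)-(\sqrt2\,uw+w^2)\,j_2\Big(\frac{qr}{2}\Big)\Big]
    \nonumber\\
  &+\frac34\,\lambda_P\int_0^\infty\!dr\,(\sqrt2\,u+w)^2\,Y_1(r)\,
    b\Big(\frac{qr}{2}\Big)\,.
    \label{eq:GP}
\end{align}
The second line of each equation is the new two-body term. We denote its value
at $q=0$ by $F_T^{(2)}$ or $G_P^{(2)}$. Note that $G_P^{(2)}$ cannot be
negative, whatever the wave function.

These terms are related to the scalar two-body response. At $q=0$ the latter is
the pion-exchange part of the nuclear $\sigma$ term,
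$\Delta\sigma=m_\pi^2\langle\partial V_\pi/\partial m_\pi^2\rangle$, where
$V_\pi$ is the one-pion-exchange potential. With $\bmR_{ij}=(\bmr_i+\bmr_j)/2$,
define
\begin{align}
 U&=\Big\langle\sum_{i<j}\ttau ij\;\bmsi_i\cdot\bmsi_j\;Y(r_{ij})\Big\rangle\,,
   \label{eq:U}\\
 X&=\Big\langle\sum_{i<j}\ttau ij\,(\bmsi_i\times\bmsi_j)\cdot
   (\bmR_{ij}\times\hr_{ij})\,\frac{Y_1(r_{ij})}{r_{ij}}\Big\rangle\,.
   \label{eq:X}
\end{align}
Then, for any nuclear wave function,
\begin{equation}
 F_T^{(2)}=\lambda_T\Big(\frac{\Delta\sigma}{\lambda_S}-U-X\Big)\,.
 \label{eq:sr}
\end{equation}
In the deuteron $X$ vanishes, and there is a second sum rule,
\begin{equation}
 F_T^{(2)}=\lambda_T\Big(3\langle Y\rangle+\frac{\Delta\sigma}{\lambda_S}\Big)\,,
 \qquad
 G_P^{(2)}=\frac38\,\lambda_P\Big(3\langle Y+Y_1\rangle
            +\frac{\Delta\sigma}{\lambda_S}\Big)\,.
 \label{eq:srd}
\end{equation}
The averages here involve only the density $u^2+w^2$. The $S$-$D$ interference,
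which is the part most sensitive to the nuclear interaction, is contained
entirely in $\Delta\sigma$.

The remaining averages can be bounded. For any distribution of the pair
distance, let $s=\langle1/r\rangle$, $\bar r=\langle r^2\rangle^{1/2}$ and
$\bar x=m_\pi\bar r$. Then
\begin{align}
 s\,e^{-m_\pi/s}&\le\langle Y\rangle\le s-\frac{1-e^{-\bar x}}{\bar r}\,,
   \label{eq:b1}\\
 (2s+m_\pi)\,e^{-m_\pi/s}&\le\langle Y+Y_1\rangle
   \le 2s-\frac{2-(2+\bar x)e^{-\bar x}}{\bar r}\,.
   \label{eq:b2}
\end{align}

\section{Results}
\label{sec:res}

Halo WIMPs transfer at most about 10 MeV to $\deu$ and 20 MeV to $\he$. The form
factors change by less than one percent in this range, so we set $q=0$. We
compute no new wave functions. All numbers follow by arithmetic from the formulas
above and from published inputs.

Reference~\cite{FV} tabulates reduced matrix elements at $q=0.05$ fm$^{-1}$ for
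the AV18~\cite{AV18} and N4LO500~\cite{EMN17} potentials, with three-nucleon
forces added for $\he$. Its currents carry no cutoff, as Eq.~(\ref{eq:sr})
requires. For a nucleus with $A$ nucleons and spin $J$ we extract
\begin{equation}
 \Delta\sigma=A\,\sigma_{\pi N}\,\frac{X_0^C({\rm NLO})}{X_0^C({\rm LO})}\,,
 \qquad
 F_T^{\rm FV}=\sqrt{\frac{16\pi}{2J+1}}\;\frac{M}{q}\,|X_0^L(B)|\,.
\end{equation}
Here $X_0^C$ are the scalar one-body (LO) and two-body (NLO) entries, $X_0^L(B)$
is the tensor entry, and $\sigma_{\pi N}=59.1$ MeV. The quantity $F_T^{\rm FV}$
is the first line of Eq.~(\ref{eq:FT}) with $\kappa_T^s=0$. As a check, for the
deuteron that line equals $2g_T^s(1-P_D)$. The AV18 $D$-state probability
$P_D=5.76\%$ gives 1.09, which agrees with the extracted value in
Table~\ref{tab:res}.

\begin{table}[h]
\caption{\label{tab:res} Contributions to the form factors at $q=0$. The first
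two rows are extracted from Ref.~\cite{FV}. The full tensor form factor is
$F_T=F_T^{\rm FV}+A\kappa_T^s+F_T^{(2)}$. The deuteron intervals follow from
Eqs.~(\ref{eq:srd})--(\ref{eq:b2}) with central values of the inputs. The
two-body entries for $\he$ are estimates.}
\begin{tabular}{l|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{$\deu$} & \multicolumn{2}{c}{$\he$}\\
 & AV18 & N4LO500 & AV18/UIX & N4LO/N2LO500\\
\hline
$\Delta\sigma$ (MeV) & 1.79 & 0.66 & 3.82 & $-2.03$\\
$F_T^{\rm FV}$       & 1.09 & 1.11 & 2.13 & 2.19\\
$A\kappa_T^s$        & 8    & 8    & 16   & 16\\
\hline
$F_T^{(2)}$ & \ 0.40--0.68\ \ & \ 0.28--0.56\ \ & $\approx2.8$ & $\approx2.2$\\
$G_P^{(2)}$ & \ 0.36--0.49\ \ & \ 0.32--0.44\ \ & & \\
\hline
\end{tabular}
\end{table}

\subsection{Deuteron-DM scattering}

We use $\bar r=3.94$ fm, twice the matter radius~\cite{AV18}, and the
representative value $s=0.46$ fm$^{-1}$~\cite{ELT02}. Equations~(\ref{eq:b1})
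and~(\ref{eq:b2}) give
\begin{equation}
 0.100\le\langle Y\rangle\le0.223\ {\rm fm}^{-1}\,,\qquad
 0.353\le\langle Y+Y_1\rangle\le0.490\ {\rm fm}^{-1}\,,
\end{equation}
and hence the intervals of Table~\ref{tab:res}. A change of $s$ by 0.01
fm$^{-1}$ moves the ends of those intervals by about 0.02 at most.

Although $\Delta\sigma$ differs by almost a factor of three between the two
potentials, $G_P^{(2)}$ is close to 0.4 for both. The one-body term is
$g_P^s(1-\frac32P_D)$. For the $\eta$-pole value $g_P^s=2.9$, pion exchange
raises the amplitude by 12--18\% and the pseudoscalar rate by 25--40\%. These
percentages depend on $g_P^s$, which is poorly known, whereas $G_P^{(2)}$ does
not.

The $CP$-even tensor rate on deuterons is dominated by $\bmT_A$ and is hardly
affected. The deuteron form factor $F_T$ matters for the $CP$-odd operator.

\subsection{$\he$-DM scattering}

Equation~(\ref{eq:sr}) is exact, but to evaluate it for $\he$ we need three
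approximations.

First, $\ttau ij\,\bmsi_i\cdot\bmsi_j=-3$ for every pair of even relative
parity, and only about 0.5 of the six pairs is odd~\cite{Forest96}. We therefore
set $U=-18\langle Y\rangle$.

Second, we neglect $X$. It is the scalar product of a spin vector and an orbital
vector, so it connects the dominant $L=S=0$ component neither with itself nor
with the $L=S=2$ component. It involves only the $P$ state, of probability
0.75\%, and terms quadratic in the $D$ state, of probability
16\%~\cite{Nogga02}.

Third, we take $s=0.556$ fm$^{-1}$ for all pairs, which corresponds to a Coulomb
energy of 0.8 MeV~\cite{Hofmann97}. A point radius of 1.44 fm~\cite{Pudliner97}
gives $\bar r=\sqrt{8/3}\times1.44$ fm $=2.35$ fm.

Equation~(\ref{eq:b1}) then places $\langle Y\rangle$ between 0.158 and 0.213
fm$^{-1}$, so that $U=-3.3\pm0.5$ fm$^{-1}$. The result is
$F_T^{(2)}\approx2.8$ for AV18/UIX and 2.2 for N4LO/N2LO500. We judge it to be
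accurate to about 30\%, but this is not a bound.

The two-body term is thus as large as the whole amplitude $F_T^{\rm FV}$. On its
own, it would multiply the tensor rate of Ref.~\cite{FV} by four or five. With
$\kappa_T^s=4$ the one-body amplitude is 18, and pion exchange raises the rate
by about 30\%. The total is $F_T\approx21$. The corresponding rate is about 90
times that of Ref.~\cite{FV}, so a given rate is reached with a coupling $C^T_+$
nine to ten times smaller. Most of this factor comes from $\kappa_T^s$, whose
contribution to $F_T$ is at present uncertain by about $\pm10$.

The sum rule also sheds light on the scalar two-body term, whose strong
dependence on the interaction was noted in Refs.~\cite{Vries23,FV}. We have
$\Delta\sigma=\lambda_S(U-W)$, with $W$ defined in Eq.~(\ref{eq:W}). Each of the
two terms is of order 25 MeV in magnitude, and they nearly cancel. The change of
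sign of $\Delta\sigma$ in Table~\ref{tab:res} corresponds to a change of only
about 20\% in $W$. The tensor term is $-\lambda_T(W+X)$ and has no such
cancellation.

\subsection{Cutoff dependence}
\label{sec:cut}

The matrix elements are finite for the potentials used above. Consider instead
the leading-order interaction, $V_\pi$ plus contact terms, with a radial cutoff
$R\to0$.

In the deuteron $u$ and $w$ are then $O(r^{3/4})$ at the origin~\cite{Pavon05}.
The two-body integrals converge, with a remainder $O(R^{3/2})$, and need no
counterterm.

In the $^1S_0$ channel the reduced wave functions tend to nonzero constants.
There $\ttau12=1$, $\bmsi_1\cdot\bmsi_2=-3$ and
$\bmsi_1\cdot\hr\,\bmsi_2\cdot\hr=-1$. Between two such states $u_a$ and $u_b$,
Eqs.~(\ref{eq:FW}) and~(\ref{eq:sUW}) give, up to finite terms,
\begin{equation}
 F_T^{(2)}\to\lambda_T\,u_a(0)u_b(0)\ln\frac1R\,,\qquad
 \Delta\sigma\to-2\lambda_S\,u_a(0)u_b(0)\ln\frac1R\,.
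\end{equation}
The second logarithm is absorbed by the known quark-mass-dependent contact
interaction~\cite{KSW96}. The first shows that a $^1S_0$ contact term in
$\bmT_B$ must be promoted from $n=4$ to $n=2$ if the cutoff is to be removed.
The two counterterms run in a fixed ratio, since the logarithms cancel in
\begin{equation}
 F_T^{(2)}+\frac{4M\,g_T^v}{3g_A\,m_\pi^2}\,\Delta\sigma\,.
\end{equation}
Symmetry does not fix the finite part of the counterterm. In $\he$ about 2.5
pairs are even spin singlets~\cite{Forest96}. Since $Y_1\le1/r$, they contribute
at most about $2.5\,s\lambda_T\approx1$ to $F_T^{(2)}$, which indicates the
natural size of that term.

\subsection{Heavier nuclei}

The two-body tensor term is coherent. For a symmetric Fermi gas with Fermi
momentum $k_F$ we find (Appendix~\ref{app:me})
\begin{equation}
 \frac{F_T^{(2)}}{A}=\frac{9\lambda_Tk_F}{4\pi}
 \Big[z-\frac{z^2-1}{2}\ln\frac{z+1}{z-1}\Big]\,,\qquad
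 z=1+\frac{m_\pi^2}{2k_F^2}\,.
 \label{eq:fg}
\end{equation}
At $k_F=1.33$ fm$^{-1}$ this is 0.51 per nucleon, close to $g_T^s=0.58$. This
model omits correlations and the nuclear surface. It suggests that the
correction per nucleon in argon and xenon is similar to that in helium.

\section{Conclusions}
\label{sec:conc}

We have derived the leading two-body currents for the isoscalar pseudoscalar and
tensor interactions of a WIMP. They contain no new LEC. They complete the N2LO
many-nucleon currents for targets of zero isospin, and in Weinberg's counting
they are the only many-nucleon terms of $P$ and $\bmT_B$ through N3LO.

The scalar two-body current changes the amplitudes on $\deu$ and $\he$ by one or
two percent. With present values of the nucleon couplings, the new currents
change the pseudoscalar amplitude on $\deu$ and the tensor amplitude on $\he$ by
about 15\%. For the deuteron we have two-sided bounds in terms of $s$, $\bar r$
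and $\Delta\sigma$. For helium we have an exact formula, but only an estimate of
its value.

Evaluating $U$ and $X$ with realistic four-body wave functions would remove the
approximations in that estimate. The rates would then be limited mainly by
$\kappa_T^s$ and $g_P^s$, which can be computed in lattice QCD. The form factor
$F_T$ also governs coherent neutrino scattering and $\mu\to e$ conversion on
spinless nuclei through a tensor coupling, so Eq.~(\ref{eq:T2}) applies there as
well.

\appendix

\section{Derivation of the currents}
\label{app:cur}

\subsection{One-body operators}

The nucleon matrix elements are
$\langle p'|P|p\rangle=g_P^s\,\bar u'i\gamma_5u$ and~\cite{Diehl01}
\begin{equation}
 \langle p'|\bar q\,i\sigma^{\mu\nu}q|p\rangle=\bar u'\Big[H_T\,i\sigma^{\mu\nu}
 +\tilde H_T\frac{K^\mu q^\nu-q^\mu K^\nu}{M^2}
 +E_T\frac{\gamma^\mu q^\nu-q^\mu\gamma^\nu}{2M}\Big]u\,.
\end{equation}
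At zero momentum transfer $H_T=g_T^s$ and $E_T+2\tilde H_T=\kappa_T^s$. To first
order in the momenta,
\begin{equation}
 \bar u'i\gamma_5u=-\frac{i\bmsi\cdot\bmq}{2M}\,,\qquad
 \bar u'i\gamma_5\bmSi u
 =\frac{i\,[\bmsi\,(\bmsi\cdot\bmp)-(\bmsi\cdot\bmp')\,\bmsi]}{2M}
 =-\frac{i\bmq}{2M}-\frac{\bmK\times\bmsi}{M}\,.
\end{equation}
The energy transfer is of order $Q^2/M$. For $\mu\nu=0i$, the terms with
$\tilde H_T$ and $E_T$ therefore add up to $\kappa_T^s\,q^i/2M$. Dividing by $i$
gives Eq.~(\ref{eq:one}). Recoil corrections and the slopes of these isoscalar
form factors are of relative order $Q^2$.

\subsection{Two-body operators}

QCD is chirally invariant if the sources and the quark masses are rotated
together with the quarks. The effective Lagrangian then depends on a source only
through the coefficients of the $\psi$ bilinears in Eqs.~(\ref{eq:rot})
and~(\ref{eq:rotv})~\cite{CCWZ}. Every other pion field comes with a derivative
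or a factor $m_\pi^2$. Setting $\vec\pi=0$ identifies the terms without
derivatives,
\begin{equation}
 \bar\psi\tau^a\psi\to g_S^v\,N^\dagger\tau^aN\,,\qquad
 \bar\psi\bmSi\tau^a\psi\to g_T^v\,N^\dagger\bmsi\tau^aN\,,\qquad
 \bar\psi\bmSi\psi\to g_T^s\,N^\dagger\bmsi N\,.
\end{equation}
By parity, the bilinears with an additional $i\gamma_5$ have no such term.
Inserting $\Gamma=i\gamma_5$ and $\Gamma=i\gamma_5\bmSi$ in Eq.~(\ref{eq:rot}),
we obtain the vertices
\begin{equation}
 P\supset\frac{g_S^v}{f_\pi}\,N^\dagger\,\vec\tau\cdot\vec\pi\,N\,,\qquad
 \bmT_B\supset\frac{g_T^v}{f_\pi}\,N^\dagger\bmsi\,\vec\tau\cdot\vec\pi\,N\,.
 \label{eq:seagull}
\end{equation}
No other isoscalar bilinear has a one-pion vertex without derivatives at this
order. For $S$ and $\bmT_A$ the partner in Eq.~(\ref{eq:rot}) contains
$i\gamma_5$, and the vector and axial currents are chiral singlets.
Equation~(\ref{eq:rotv}) gives the isovector vertex
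$(g_T^s/f_\pi)\,\pi^aN^\dagger\bmsi N$.

The same change of variables in the quark kinetic term produces
$\bar\psi\gamma^\mu\gamma_5\vec\tau\psi\cdot\partial_\mu\vec\pi/2f_\pi$. The
pion-nucleon coupling in our convention is therefore
${\cal L}=(g_A/2f_\pi)\,N^\dagger\tau^a\bmsi N\cdot{\bm\nabla}\pi^a$, with
$g_A>0$. Solving the static field equation, a nucleon at $\bmr_j$ generates
\begin{equation}
 \pi^a(\bmr_i)=-\frac{g_A}{8\pi f_\pi}\,\tau_j^a\,\bmsi_j\cdot{\bm\nabla}_iY(r_{ij})
 =\frac{g_A}{8\pi f_\pi}\,\tau_j^a\,\bmsi_j\cdot\hr_{ij}\,
   \frac{Y_1(r_{ij})}{r_{ij}}\,.
 \label{eq:field}
\end{equation}
Substitution in Eq.~(\ref{eq:seagull}) gives
\begin{equation}
 \begin{Bmatrix}P^{(2)}(\bmq)\\[2pt] \bmT_B^{(2)}(\bmq)\end{Bmatrix}
 =\frac{3}{2M}\sum_{i\ne j}
 \begin{Bmatrix}\lambda_P\\[2pt] \lambda_T\,\bmsi_i\end{Bmatrix}
 \ttau ij\;\bmsi_j\cdot\hr_{ij}\,\frac{Y_1(r_{ij})}{r_{ij}}\,
 e^{i\bmq\cdot\bmr_i}\,.
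 \label{eq:rspace}
\end{equation}
In momentum space ${\bm\nabla}_1Y/4\pi\to-i\bmk_2/(k_2^2+m_\pi^2)$, which yields
Eqs.~(\ref{eq:P2}) and~(\ref{eq:T2}).

The relative sign of Eqs.~(\ref{eq:seagull}) and~(\ref{eq:field}) decides the
interference with the one-body terms, so we check it. With the condensate
$\langle\bar\psi\psi\rangle=-2B_cf_\pi^2$, Eq.~(\ref{eq:rotv}) gives
$\bar qi\gamma_5\tau^aq\supset-2B_cf_\pi\pi^a$. Equation~(\ref{eq:field}) then
implies $g_P^v=2MB_cg_A/m_\pi^2=Mg_A/m_q$, where $m_q$ is the light-quark mass.
This is the value required by the axial Ward identity, including the sign.

\subsection{Completeness}

An irreducible diagram that connects ${\cal N}$ nucleons and has $L$ loops has
order~\cite{Weinberg90}
\begin{equation}
 n=2({\cal N}-1)+2L+\Delta_J+\sum_i\Delta_i\,.
\end{equation}
For a vertex with $d$ derivatives or powers of $m_\pi$ and with $\nu$ nucleon
fields, $\Delta_i=d+\nu/2-2\ge0$ if it is a strong vertex, and
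$\Delta_J=d+\nu/2-1$ if it contains the source.

We first examine source vertices with pions only. Isospin forbids a single pion.
Two pions are forbidden by $G$ parity for the vector and tensor currents. For
$P$ and the axial current they are forbidden by parity, since two momenta cannot
saturate a Levi-Civita tensor. A vertex with three or more pions requires
${\cal N}\ge3$ or $L\ge1$ in a many-nucleon diagram. It can reach $n=3$ only if
$d=0$, and by Lorentz invariance and parity only $S$ has a pionic isoscalar
vertex with $d=0$.

For $S$, the two-pion vertex gives the known current with $n=1$. Lorentz
invariance excludes a version of it with one derivative. For all other
bilinears, a many-nucleon diagram with $n\le3$ must have ${\cal N}=2$, $L=0$ and
$\Delta_J+\sum_i\Delta_i\le1$.

The only one-pion strong vertex on a single nucleon with $\Delta_i=1$ contains
the time derivative of the pion field. In a tree diagram the pion energy is a
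difference of nucleon kinetic energies, of order $Q^2/M$. This vertex therefore
costs two orders, as does retardation. Three classes of diagrams remain.

\emph{(a) A pion emitted at the source vertex.} For $\Delta_J=0$ the vertices
are those of Eq.~(\ref{eq:seagull}), which give $n=2$. For $\Delta_J=1$ one
derivative must be added, so $n\ge3$. For $P$ and $\bmT_B$ it cannot be a space
derivative, because these operators and the pion field are all odd under space
inversion. A time derivative of the pion or of the source is of order $Q^2/M$,
which gives $n=4$. A time derivative of a nucleon field is removed by the
equation of motion, at the cost of a factor $1/M$ or of additional fields. This
again gives $n\ge4$.

\emph{(b) Contact terms.} These have $n=3+d$. For $P$ and $\bmT_B$ parity
requires a space derivative, so $n\ge4$.

\emph{(c) A one-body operator $O$ acting while a pion is in flight.} These
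diagrams are nominally two orders above $O$. They cancel in the static limit, as
is familiar from electroweak currents~\cite{Baroni16}. To see this, write the
pion coupling as $\sum_k(g_ka_k^\dagger+g_k^\dagger a_k)$, where $k$ labels
momentum and Cartesian isospin. Here $g_k=g_{k1}+g_{k2}$ is a sum over the two
nucleons, and $g_{kj}^\dagger=g_{-k,j}$. With $\omega_k^2=k^2+m_\pi^2$, the
second-order correction to $O$ between normalized dressed states is
\begin{equation}
 \delta O=\sum_k\frac{1}{\omega_k^2}
 \Big(g_k^\dagger Og_k-\tfrac12\{g_k^\dagger g_k,O\}\Big)\,.
\end{equation}
If $O$ acts on nucleon 1, the part that involves both nucleons is
\begin{equation}
 \sum_k\frac{1}{2\omega_k^2}
 \Big(g_{k2}\,[g_{k1}^\dagger,O]-g_{k2}^\dagger\,[g_{k1},O]\Big)\,.
\end{equation}
It vanishes, as one sees by sending $k\to-k$ in the second term. This class thus
starts at least three orders above $O$. That means $n\ge3$ in general and
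$n\ge4$ for $P$ and $\bmT_B$.

This proves the two statements of Sec.~\ref{sec:int}. The isovector tensor
current cannot couple to a single pion, and its two-pion vertex needs two
derivatives. Hence class (a) is its only two-body term at $n=2$ as well.

\subsection{Values of the LECs}

We use $M=938.9$ MeV and $m_\pi=138.0$ MeV. As in Ref.~\cite{FV}, we take
$g_A=1.27$, $f_\pi=92.4$ MeV, $B_c=2.40$ GeV, $g_T^s=0.58$ and $g_T^v=1.00$. The
strong part of the neutron-proton mass difference gives
$g_S^v=1.02(11)$~\cite{Gonzalez14}.

The form factors of Ref.~\cite{Hoferichter19}, as listed in Ref.~\cite{Liang24},
give $\kappa_T^s=4.0\pm2.5$ if their errors are added in quadrature. The lattice
calculation of Ref.~\cite{Gockeler07} gives about 4.8. We use $\kappa_T^s=4$.

The $\eta$ pole~\cite{Bishara17} gives $g_P^s\approx2MB_ca_8/3m_\eta^2=2.9$,
where $a_8=0.58$ is the octet axial charge. Neither $\kappa_T^s$ nor $g_P^s$
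enters the two-body terms.

\section{Nuclear matrix elements}
\label{app:me}

\subsection{Form factors}

By Eq.~(\ref{eq:def}), $F_T=(2iM/q)\,\hq\cdot\langle\bmT_B\rangle$. This is
independent of the direction $\hq$, so we average over it, using
\begin{equation}
 \int\frac{d\hq}{4\pi}\,e^{i\bmq\cdot\bmr}=j_0(qr)\,,\qquad
 \int\frac{d\hq}{4\pi}\,\hq\,e^{i\bmq\cdot\bmr}=\frac{iq}{3}\,b(qr)\,\bmr\,.
\end{equation}
Equations~(\ref{eq:one}) and~(\ref{eq:rspace}), together with
$\bmr\cdot(\bmp\times\bmsi)=\bmsi\cdot{\bm\ell}$, then give Eq.~(\ref{eq:FT}).

In the deuteron $\bmr_1=-\bmr_2=\bmr/2$, $\ttau12=-3$, and the total spin $\bmS$
has $S=1$. The wave function is $(u+S_{12}w/\sqrt8)/(\sqrt{4\pi}\,r)$ acting on
a triplet spinor, where $S_{12}=6(\bmS\cdot\hr)^2-4$. After angular integration,
the components with $(\bmS\cdot\hr)^2=1$ and 0 have radial densities
\begin{equation}
 \rho_1=\tfrac13(\sqrt2\,u+w)^2\,,\qquad \rho_0=\tfrac13(u-\sqrt2\,w)^2\,,
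 \qquad \rho_1+\rho_0=u^2+w^2\,.
\end{equation}
Between triplet states Eq.~(\ref{eq:rspace}) becomes
\begin{equation}
 P^{(2)}(\bmq)=-\frac{9i\lambda_P}{M}\,\frac{Y_1(r)}{r}\;\bmS\cdot\hr\;
 \sin\frac{\bmq\cdot\bmr}{2}\,.
\end{equation}
Only the dipole part of the sine, $\frac12\,b(qr/2)\,\bmq\cdot\bmr$, connects
two states with $J=1$. Since $\hr\cdot\bmJ=\hr\cdot\bmS$, the projection theorem
replaces $(\bmS\cdot\hr)\,\hr$ by $\frac12(\bmS\cdot\hr)^2\bmJ$. The two-body
part of $G_P$ is therefore $\frac94\lambda_P\int dr\,\rho_1Y_1\,b(qr/2)$, as in
Eq.~(\ref{eq:GP}).

The one-body operator is $-(ig_P^s/M)\,\bmS\cdot\bmq\,\cos(\bmq\cdot\bmr/2)$. In
the state with $J_z=1$ along $\hq$, the density of $S_z$ is
$[u^2-w^2/2+(\sqrt2\,uw+w^2)P_2(\cos\theta)]/4\pi r^2$. Its Fourier transform
gives the first line of Eq.~(\ref{eq:GP}).

\subsection{Sum rules}

Set $q=0$ in Eq.~(\ref{eq:FT}) and combine the terms $ij$ and $ji$. With
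$\bmr=\bmr_{ij}$ and $\bmR=\bmR_{ij}$,
\begin{equation}
 \bmsi_i\cdot\bmr_i\;\bmsi_j\cdot\hr-\bmsi_j\cdot\bmr_j\;\bmsi_i\cdot\hr
 =r\;\bmsi_i\cdot\hr\;\bmsi_j\cdot\hr
  +(\bmsi_i\times\bmsi_j)\cdot(\bmR\times\hr)\,.
\end{equation}
Hence
\begin{align}
 F_T^{(2)}&=-\lambda_T\,(W+X)\,,\label{eq:FW}\\
 W&=\Big\langle\sum_{i<j}\ttau ij\;\bmsi_i\cdot\hr_{ij}\;\bmsi_j\cdot\hr_{ij}\;
   Y_1(r_{ij})\Big\rangle\,.\label{eq:W}
\end{align}
The one-pion-exchange potential of a pair is
$V_\pi=(g_A^2/16\pi f_\pi^2)\,\ttau12\,
(\bmsi_1\cdot{\bm\nabla})(\bmsi_2\cdot{\bm\nabla})\,Y(r)$.
Using $\partial Y/\partial m_\pi^2=-e^{-x}/2m_\pi$ and taking the gradients,
\begin{equation}
 m_\pi^2\,\frac{\partial V_\pi}{\partial m_\pi^2}=\lambda_S\;\ttau12\,
 \big[\bmsi_1\cdot\bmsi_2\,Y-\bmsi_1\cdot\hr\;\bmsi_2\cdot\hr\;Y_1\big]\,,
 \qquad \Delta\sigma=\lambda_S\,(U-W)\,.
 \label{eq:sUW}
\end{equation}
Eliminating $W$ between Eqs.~(\ref{eq:FW}) and~(\ref{eq:sUW}) proves
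Eq.~(\ref{eq:sr}).

In the deuteron $\bmR=0$, $U=-3\langle Y\rangle$ and
$W=-3\int dr\,(\rho_1-\rho_0)Y_1$. It follows that
\begin{equation}
 2\int dr\,\rho_1Y_1=\langle Y_1\rangle-\frac W3
 =\langle Y+Y_1\rangle+\frac{\Delta\sigma}{3\lambda_S}\,,
\end{equation}
which proves Eq.~(\ref{eq:srd}).

\subsection{Bounds}

As functions of $y=1/r$, we have $Y=y\,e^{-m_\pi/y}$ and
$Y+Y_1=(2y+m_\pi)\,e^{-m_\pi/y}$. Their second derivatives are
$m_\pi^2y^{-3}e^{-m_\pi/y}$ and $m_\pi^3y^{-4}e^{-m_\pi/y}$. Both are positive,
so Jensen's inequality gives the lower bounds in Eqs.~(\ref{eq:b1})
and~(\ref{eq:b2}).

For the upper bounds we write
\begin{equation}
 \frac1r-Y=m_\pi\int_0^1\!dt\;e^{-tx}\,,\qquad
 \frac2r-Y-Y_1=m_\pi\int_0^1\!dt\,(1+tx)\,e^{-tx}\,.
\end{equation}
The derivatives of the two integrands with respect to $r^2$ are
$-tm_\pi e^{-tx}/2r$ and $-t^2m_\pi^2e^{-tx}/2$. Both increase with $r$, so the
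left-hand sides are convex in $r^2$. Their averages are then at least their
values at $\bar r$, which gives the upper bounds.

\subsection{Fermi gas}

In spin- and isospin-saturated matter of density $\rho=2k_F^3/3\pi^2$ only the
exchange term contributes. Let $P^\sigma$ and $P^\tau$ be the exchange
operators. The traces are ${\rm Tr}\,P^\tau\ttau12=6$,
${\rm Tr}\,P^\sigma\bmsi_1\cdot\hr\,\bmsi_2\cdot\hr=2$ and
${\rm Tr}\,P^\sigma\bmsi_1\times\bmsi_2=0$. Thus $X=0$ and
\begin{equation}
 \frac WA=-\frac{12}{2\rho}\int d^3r\,Y_1(r)\Big[\frac{\rho}{4}\,b(k_Fr)\Big]^2
 =-\frac{9k_F}{4\pi}\,\Phi\,,\qquad
 \Phi=4\int_0^\infty\!dr\,Y_1(r)\,j_1^2(k_Fr)\,.
\end{equation}
Let $Q_\ell$ be the Legendre functions of the second kind, and $z$ the variable
of Eq.~(\ref{eq:fg}). We use $\partial Y_1/\partial m_\pi=-m_\pi r\,e^{-x}$ and
the standard integral
$\int_0^\infty dr\,r\,e^{-x}j_1^2(k_Fr)=Q_1(z)/2k_F^2$~\cite{Watson}. They give
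$d\Phi/dz=-2Q_1(z)$. The solution that vanishes for $z\to\infty$ is
$\Phi=z-(z^2-1)Q_0(z)$, and Eq.~(\ref{eq:fg}) follows from Eq.~(\ref{eq:FW}).

\end{document}
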